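\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\noindent
{\large\bf THE PROBLEM OF DEFINITE OBSERVATION \hfill\break
WITH IMPERFECT QUANTUM RECORDS}
\vskip 1cm

\noindent
A many-minds interpretation needs pure observer states in which memories are
definite, shared between observers, and distributed according to Born's rule.
Schmidt states can fail to have these properties, and so can the states
supplied by any other rule that uses only the observer's density matrix. It is
proved here that every wave function, for every division into subsystems,
nevertheless admits a {\it single} branching that has them for {\it all} facts
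recorded in at least three subsystems. The errors are linear in the probability
that the records disagree. They depend neither on Hilbert space dimensions nor
on how many other facts are recorded, and the constant in the underlying
inequality is optimal for every number of records. The remembered values are
essentially unique, and they can be propagated stochastically in time.
\vskip .5cm

\noindent
Keywords: entanglement, many-minds interpretation, redundant records
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

H.~D.~Zeh proposed to reconcile a universal Schr\"odinger equation with definite
experience by letting the states of observers branch \cite{zeh}. For each
observer he used the Schmidt decomposition of the global wave function,
\be \label{schmidt}
\Psi=\sum_i \sqrt{p_i}\,\chi^i\phi^i \quad ,
\ee
with observer states $\chi^i$ and states $\phi^i$ of everything else. He argued
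that decoherence gives the $\chi^i$ approximately definite memories, and that
correlations between memories account for objectivity. His conjecture was that
this subjective branching justifies the objective one into quasi-classical
worlds, together with its probabilities.

The Schmidt states later proved unreliable for this purpose. Eigenvectors of a
density matrix with closely spaced eigenvalues may be far from quasi-classical
even after strong decoherence \cite{bdv,bacc,page}. A better guide is
{\it redundancy}. Decompositions with three mutually correlated parts are unique
\cite{elby}, and Riedel showed that exactly recorded observables possess common
branches under a mild condition on the location of their records \cite{riedel}.
He explicitly left open whether such a structure survives when the records are
imperfect.

Continuity alone does not answer this question. A brain has an enormous Hilbert
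space and holds an enormous number of slightly imperfect records, whose
projectors need not commute. An estimate that deteriorates with the dimension,
or with the number of records, may say nothing about it. The general estimates
known to me deteriorate in one of these ways \cite{bph,qi,kempe}, require many
symmetric copies \cite{jwx}, or concern one prescribed observable \cite{gu}.

The following theorem is free of these restrictions. It establishes the formal
content of Zeh's conjecture for every redundantly recorded fact, once the
Schmidt states are replaced by a suitable ensemble. Its proof adapts the
``argmax rounding'' that Jeronimo, Wu and Xu devised for quantum de Finetti
theorems \cite{jwx}. The Addendum specifies what is borrowed and compares the
results.

\section{The Epistemology of Records}

Let the universe consist of subsystems $1,\dots,n$ with separable Hilbert
spaces, and possibly of a remainder. A subsystem may be an observer, part of a
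brain, an instrument, or a portion of the environment. Write $\rho$ for the
density matrix of all $n$ subsystems, $\rho_j$ for that of the $j$th, and
$\la\,\cdot\,\ra$ for expectation values in $\Psi$. Observables are bounded
Hermitian operators unless stated otherwise.

A {\it branching} will mean a probability measure $\mu$ on tuples
$(\chi_1,\dots,\chi_n)$ of unit vectors, one for each subsystem, whose average
$\E$ satisfies
\be \label{marg}
\E\,|\chi_j\ra\la\chi_j|=\rho_j \qquad (j=1,\dots,n) \quad .
\ee
This retains the form (\ref{schmidt}). Suppose that $\mu$ consists of finitely
many tuples with weights $p_i$, and that the complement of subsystem $j$ has at
least as many dimensions as there are tuples. Then the Schr\"odinger--HJW theorem
\cite{hjw} gives $\Psi=\sum_i\sqrt{p_i}\,\chi_j^i\phi_j^i$ with orthonormal
$\phi_j^i$. Only the orthogonality of the observer states has been given up. For
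an observable $X_j$ of subsystem $j$, its mean and variance {\it within} a branch
are the random variables
\be
m_j=\la\chi_j|X_j|\chi_j\ra \quad , \qquad
V_j=\|(X_j-m_j)\chi_j\|^2 \quad .
\ee

We regard something as a fact if separate sources agree about it. Accordingly, a
{\it fact with $r$ records} consists of complete sets of orthogonal projectors
$\{P_j^a\}$ on $r$ different subsystems, with a common finite range of values
$a$. Two records disagree with probability
$\eps_{jk}=1-\sum_a\la P_j^aP_k^a\ra$. The {\it error} $\eps$ of the fact is the
mean of $\eps_{jk}$ over all pairs. In a given branch put
\be
q_j(a)=\la\chi_j|P_j^a|\chi_j\ra \quad , \qquad
\iota_j=1-\sum_a q_j(a)^2 \quad .
\ee
The {\it remembered value} $a_j$ maximizes $q_j$, with ties broken in a fixed
order. The {\it indefiniteness} $\iota_j$ vanishes precisely for eigenstates, and
$1-q_j(a_j)\le\iota_j$. For two values its maximum is $1/2$, attained by a
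Schr\"odinger cat with equal weights.

One would like small $\eps$ to imply small $\E\iota_j$. The following elementary
example, in the spirit of \cite{bacc,page}, shows that no rule can achieve this
while treating the rest of the universe as an undivided whole.

\head{Proposition 1.} {\it Let $\rho_1$ be any density matrix in even finite
dimension, with largest eigenvalue $\lambda_1$, and let $r\ge2$. There are two
wave functions with this reduced state, each carrying a two-valued fact with $r$
records and $\eps\le\lambda_1/2$, such that every ensemble for $\rho_1$ has
$\E\iota_1\ge1/4$ for at least one of the two facts. The members of a prescribed
eigenbasis of $\rho_1$ have $\iota_1=1/2$ for both.}

\medskip\noindent{\it Proof.} Order the eigenvectors $e_s$ by decreasing
eigenvalue $\lambda_s$. Take $r-1$ qubits with states
$g_\pm=(|0\dots0\ra\pm|1\dots1\ra)/\sqrt2$, and orthonormal states $f_s$ of the
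remainder. For $\theta=0$ and $\theta=\pi/2$ define
\begin{align*}
\Psi_\theta&=\sum_s\left(\sqrt{\lambda_{2s-1}}\,e_{2s-1}\,g_+
 +e^{i\theta}\sqrt{\lambda_{2s}}\,e_{2s}\,g_-\right)f_s \quad ,\\
\sigma_\theta&=\sum_s\left(e^{i\theta}|e_{2s}\ra\la e_{2s-1}|
 +e^{-i\theta}|e_{2s-1}\ra\la e_{2s}|\right) \quad .
\end{align*}
Both wave functions reduce to $\rho_1$. Identify $\sigma_\theta=+1,-1$ with the
qubit values $0,1$. The qubits agree with one another, and they disagree with
the observer with probability
$$
\tfrac12\sum_s\left(\sqrt{\lambda_{2s-1}}-\sqrt{\lambda_{2s}}\right)^2
\le\tfrac12\sum_s(\lambda_{2s-1}-\lambda_{2s})\le\tfrac12\lambda_1 \quad .
$$
In any state $\chi$ one has $\iota_1=(1-\la\chi|\sigma_\theta|\chi\ra^2)/2$, which
is $1/2$ for $\chi=e_s$. Since $\sigma_0$ and $\sigma_{\pi/2}$ anticommute and
square to one, their squared means sum to at most one. The two values of
$\iota_1$ therefore sum to at least $1/2$. \hfill$\Box$

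\medskip
For a warm macroscopic observer $\lambda_1$ is exceedingly small. A successful
branching must thus depend on how the observer's correlations are
{\it distributed} over other systems.

\section{Observing in a World with Witnesses}

The order of the quantifiers is essential in the following statement. The
branching is fixed first, without reference to any pointer basis or list of
facts.

\head{Theorem 1.} {\it For every $\Psi$ and every division into subsystems there
is a branching with the following properties. For all local observables
$X_1,\dots,X_n$,
\be \label{pair}
\Big|\sum_{j<k}\big(\la X_jX_k\ra-\E\,m_jm_k\big)\Big|
\le\frac12\sum_j\E V_j \quad .
\ee
If all $\|X_j\|\le1$, then also
\be \label{prod}
\big|\la X_1\cdots X_n\ra-\E\,m_1\cdots m_n\big|\le2\sum_j\E V_j \quad .
\ee
With the sums restricted to any $r$ of the subsystems, and for all local
observables,
\be \label{main}
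(r-2)\sum_j\E V_j\;\le\;
\sum_{j<k}\Big[\big\la(X_j-X_k)^2\big\ra-\E(m_j-m_k)^2\Big]
\;\le\;r\sum_j\E V_j \quad .
\ee
If $\rho$ acts on a space of finite dimension $D$, then $D^2$ branches suffice.}

\medskip
The left inequality in (\ref{main}) is the central one. If three or more
subsystems nearly agree on a quantity, it is nearly sharp in the branch states,
and has nearly the same value in each. The right inequality is the converse:
whatever is sharp and shared in the branches is really recorded in $\Psi$.

\medskip\noindent{\it Proof.} The dimensions are finite in Steps 1 to 3.

\smallskip\noindent{\it Step 1: a representation of $\rho$.} Call $(\chi,\psi)$ a
{\it contact pair} if $\chi=\chi_1\otimes\dots\otimes\chi_n$ is a product of unit
vectors, and if
\be \label{contact}
\la\chi|\psi\ra=1 \quad , \qquad
|\la\xi|\psi\ra|\le\|\xi\| \quad\hbox{for all product vectors } \xi \quad .
\ee
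Thus $\chi$ is a product state closest to the unnormalized vector $\psi$. Every
nonzero vector belongs to a contact pair after multiplication by a complex
number, since its overlap with unit product vectors attains a positive maximum
modulus.

To each pair associate the Hermitian operator
$\tau=\frac12(|\psi\ra\la\chi|+|\chi\ra\la\psi|)$, which has unit trace. These
operators form a compact set, because the conditions (\ref{contact}) are closed
and bound all coordinates of $\psi$ in a product basis.

Suppose that $\rho$ lay outside their convex hull. A separating hyperplane would
provide a Hermitian $H$ with $\tr\rho H<\tr\tau H$ for every $\tau$. Choose a
contact pair in which $\psi$ is an eigenvector of $H$ for its lowest eigenvalue
$\lambda$. Then
$$
\tr\tau H={\rm Re}\,\la\chi|H|\psi\ra=\lambda\le\tr\rho H \quad ,
$$
a contradiction. By Carath\'eodory's theorem, $\rho$ is therefore an average of at
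most $D^2$ operators $\tau$. With this average,
\be \label{rep}
\la H\ra=\E\,{\rm Re}\,\la\chi|H|\psi\ra
\qquad\hbox{for every Hermitian } H \quad .
\ee
Let $\mu$ be the resulting distribution of $\chi$.

\smallskip\noindent{\it Step 2: first and second variations.} Fix a contact pair
and vectors $v_j\perp\chi_j$. Let $\chi[v_j]$ and $\chi[v_j,v_k]$ denote $\chi$ with
the indicated factors replaced. By (\ref{contact}), the polynomial
$$
F(z)=\Big\la\bigotimes_j(\chi_j+\bar z v_j)\,\Big|\,\psi\Big\ra
=1+F_1z+F_2z^2+\dots
$$
obeys $|F(z)|^2\le\prod_j(1+|z|^2\|v_j\|^2)$ for all complex $z$. At first order in
$z$ this forces $F_1=0$. At second order it then gives
$2\,{\rm Re}(F_2z^2)\le|z|^2\sum_j\|v_j\|^2$. Taking just one nonzero $v_j$ in the
first conclusion, and choosing the phase of $z$ in the second, one obtains
\be \label{var}
\la\chi[v_j]|\psi\ra=0 \quad , \qquad
\Big|\sum_{j<k}\la\chi[v_j,v_k]|\psi\ra\Big|\le\frac12\sum_j\|v_j\|^2 \quad .
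\ee
Now set $v_j=(X_j-m_j)\chi_j$, so that $\|v_j\|^2=V_j$. The first part of
(\ref{var}) yields
$$
\la\chi|X_j|\psi\ra=m_j \quad , \qquad
\la\chi|X_jX_k|\psi\ra=m_jm_k+\la\chi[v_j,v_k]|\psi\ra \quad (j\ne k) \quad .
$$
Insert these into (\ref{rep}). The first gives $\la X_j\ra=\E m_j$ for every $X_j$,
which is (\ref{marg}). The second, together with (\ref{var}), gives (\ref{pair}).

Put $\Delta_{jk}=\la X_jX_k\ra-\E m_jm_k$. By (\ref{marg}),
$\la X_j^2\ra=\E(m_j^2+V_j)$. The middle expression in (\ref{main}) therefore equals
$$
(r-1)\sum_j\E V_j-2\sum_{j<k}\Delta_{jk} \quad .
$$
Applying (\ref{pair}), with $X_j=0$ outside the chosen subsystems, proves
(\ref{main}).

\smallskip\noindent{\it Step 3: products of many observables.} Let $\|X_j\|\le1$, so
that $m_j^2+V_j\le1$. For a fixed contact pair put $s=\sum_jV_j$ and
$$
G(z)=\Big\la\bigotimes_j(m_j\chi_j+\bar z v_j)\,\Big|\,\psi\Big\ra \quad .
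$$
Then $G(1)=\la\chi|X_1\cdots X_n|\psi\ra$ and $G(0)=m_1\cdots m_n$, while $G'(0)=0$ by
(\ref{var}). If $s=0$, the polynomial is constant. Otherwise, on the circle
$|z|^2=1+2/s$, (\ref{contact}) implies
$$
|G(z)|\le\prod_j(m_j^2+|z|^2V_j)^{1/2}\le\prod_j(1+2V_j/s)^{1/2}\le e \quad .
$$
The maximum principle for the polynomial $(G(z)-G(0))/z^2$ gives
$$
|G(1)-G(0)|\le\frac{e+1}{1+2/s}\le2s \quad .
$$
Averaging by means of (\ref{rep}) proves (\ref{prod}).

\smallskip\noindent{\it Step 4: infinite dimensions.} Compress $\rho$ with local
projectors of finite rank that increase to the identity, and normalize. This
gives states $\rho^N\to\rho$ in trace norm. Contact pairs in the truncated spaces
satisfy (\ref{contact}) in the full spaces, since local projection preserves
product form and does not increase norms. Steps 1 to 3 thus provide branchings
$\mu^N$ for $\rho^N$ that satisfy the inequalities for all bounded observables.

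Given $\delta>0$, trace norm convergence allows one to choose projectors $Q_l$ of
finite rank with $\tr\rho_j^N(1-Q_l)\le\delta4^{-l}$ for all $N$ and all $l\ge1$. The
unit vectors with $\|(1-Q_l)\chi_j\|^2\le2^{-l}$ for every $l$ form a compact set. By
Markov's inequality, it has $\mu^N$-probability at least $1-\delta$. The measures
are therefore tight, and by Prokhorov's theorem a subsequence converges weakly.
Since $m_j$ and $V_j$ are bounded continuous functions, (\ref{marg}) and
(\ref{pair})--(\ref{main}) pass to the limit. \hfill$\Box$

\medskip
Definite memory, objectivity and Born's probabilities now follow together. To
state the last of these, consider $L$ facts and select one holder of each.
Several facts may have the same holder, and their projectors need not commute.
Let $p_{\rm Born}(b)$ be the standard probability of the results
$b=(b_1,\dots,b_L)$ when the selected records are measured in any fixed order. Let
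$p_\mu(b)$ be the probability that these are the remembered values.

\head{Corollary.} {\it In the branching of Theorem 1, every fact with $r\ge3$
records and error $\eps$ satisfies
\be \label{def}
\frac1r\sum_j\E\iota_j\le\frac{r-1}{r-2}\,\eps \quad , \qquad
\binom r2^{-1}\sum_{j<k}\mu(a_j\ne a_k)\le2\,\frac{r-1}{r-2}\,\eps \quad .
\ee
For any $L$ facts with three records each and errors $\eps_1,\dots,\eps_L$, and for
every $b$,
\be \label{born}
|p_{\rm Born}(b)-p_\mu(b)|\le72\,(\eps_1+\dots+\eps_L) \quad .
\ee}

\noindent{\it Proof.} Apply (\ref{main}) to $X_j=P_j^a$ and sum over $a$. The
variances sum to $\iota_j$, and $\sum_a\la(P_j^a-P_k^a)^2\ra=2\eps_{jk}$. With the
Euclidean norm for the vectors $q_j$, this gives
\be \label{facts}
(r-2)\sum_j\E\iota_j+\sum_{j<k}\E|q_j-q_k|^2\le r(r-1)\,\eps \quad .
\ee
The first part of (\ref{def}) is immediate.

Next, $a_j\ne a_k$ implies $q_j\cdot q_k\le1/2$. This is clear if
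$\alpha=q_j(a_j)\le1/2$. Otherwise use $\beta=q_k(a_j)\le1/2$ and
$q_j\cdot q_k\le\alpha\beta+(1-\alpha)(1-\beta)\le1/2$. The indicator of $a_j\ne a_k$ is
thus at most
$$
2(1-q_j\cdot q_k)=\iota_j+\iota_k+|q_j-q_k|^2 \quad .
$$
Summed over pairs and averaged, this is at most $(r-1)/(r-2)$ times the left side
of (\ref{facts}), which proves the second part of (\ref{def}).

For (\ref{born}), let $K_j$ be the ordered product of the projectors for the
results $b_l$ read at subsystem $j$, with $K_j=1$ if there are none. Put
$X_j=K_j^\dagger K_j$, so that $p_{\rm Born}(b)=\la X_1\cdots X_n\ra$. In each branch let
$\delta_j$ be the sum of the indefiniteness of the facts read at $j$, and let $I_j$
be the indicator that their remembered values match $b$.

Gao's union bound \cite{gao} states that
$\|P_N\cdots P_1\chi\|^2\ge1-4\sum_l\|(1-P_l)\chi\|^2$ for arbitrary projectors and a
unit vector $\chi$. Successive measurements on $\chi_j$ therefore return all
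remembered values with probability at least $1-4\delta_j$. It follows that
$|m_j-I_j|\le4\delta_j$, and hence that $V_j\le m_j(1-m_j)\le4\delta_j$. Also
$|\prod_jm_j-\prod_jI_j|\le4\sum_j\delta_j$. By (\ref{prod}),
$$
|p_{\rm Born}(b)-p_\mu(b)|\le12\sum_j\E\delta_j \quad .
$$
Finally, (\ref{facts}) with $r=3$ bounds the mean indefiniteness of fact $l$ at any
one holder by $6\eps_l$. \hfill$\Box$

\medskip
Only the facts actually asked about occur in (\ref{born}). All others, however
numerous, receive their values from the same branching without adding to the
error. Since $a_j$ depends only on $\chi_j$ and the local projectors, this is also an
approximate local classical model for all well recorded facts at once.

The witnesses need not be individually reliable, as scattered photons usually
are not. Let $X$ belong to subsystem 1 and $Y_k$ to subsystem $k>1$. Then
\be \label{weak}
\sqrt{\E V_1}\le d+2\Big(\sum_k\|Y_k\|^2\Big)^{1/2} \quad , \qquad
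d=\Big\|\Big(X-\sum_kY_k\Big)\Psi\Big\| \quad .
\ee
To see this, put $A=\E V_1$, $B=\sum_{k>1}\E V_k$, $\Delta=\sum_{k>1}\Delta_{1k}$ and
$\Delta'=\sum_{1<k<l}\Delta_{kl}$. Replacing $X$ by $tX$ in (\ref{pair}) gives
$|t\Delta+\Delta'|\le(t^2A+B)/2$ for all real $t$. Hence $|\Delta'|\le B/2$ and, from
both signs of $t$, $|\Delta|\le\sqrt{AB}$. Therefore
$$
d^2\ge A+B-2\Delta+2\Delta'\ge A-2\sqrt{AB} \quad ,
$$
so that $\sqrt A\le\sqrt B+\sqrt{B+d^2}\le d+2\sqrt B$. Since $B\le\sum_k\|Y_k\|^2$, this
proves (\ref{weak}). If $X$ is estimated by an average over $N$ weak records, with
$\|Y_k\|\le c/N$, the last term in (\ref{weak}) is at most $2c/\sqrt N$.

The factor $r-2$ expresses the need for two witnesses besides the observer. No
other choice of branching can improve it.

\head{Proposition 2.} {\it Let $r\ge2$ and $C>r-2$. There is a state of $r$
subsystems for which no branching satisfies
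$C\sum_j\E V_j\le\sum_{j<k}\la(X_j-X_k)^2\ra$ for all local observables.}

\medskip\noindent{\it Proof.} Take $r$ particles in a plane, with $\hbar=1$, complex
positions $z_j=x_j+iy_j$ and complex momenta $w_j=p_{x,j}+ip_{y,j}$. Let
$\omega=e^{2\pi i/r}$. Give particle $j$ four unbounded observables $X_j^\alpha$, namely
the real and imaginary parts of $z_j$ and of $\omega^{-j}w_j$. Rotating a momentum
leaves its total variance unchanged. The uncertainty relation thus gives
$\sum_\alpha V_j^\alpha\ge2$ in every state of the particle.

Define $\hat z_s=r^{-1/2}\sum_j\omega^{-sj}z_j$ for $s=0,\dots,r-1$, and $\hat w_s$
likewise. The same real orthogonal transformation acts here on positions and
momenta, so the new variables again describe $r$ independent particles in a
plane. By Parseval's identity,
$$
\sum_\alpha\sum_{j<k}(X_j^\alpha-X_k^\alpha)^2
=r\sum_{s\ne0}|\hat z_s|^2+r\sum_{s\ne1}|\hat w_s|^2 \quad .
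$$
Choose a product of Gaussians in the new variables. Let mode 0 be narrow in
momentum and mode 1 narrow in position, both centered at zero. Let all other
modes be oscillator ground states, with $\la|\hat z_s|^2+|\hat w_s|^2\ra=2$. The last
expression then has expectation $2r(r-2)+\eta$, where $\eta>0$ can be made so small
that this is less than $2rC$.

Suppose that the asserted inequality held for this state. Apply it to
$f_N(X_j^\alpha)$, where $f_N(x)=\max(-N,\min(x,N))$, and sum over $\alpha$. The
truncation does not increase the right side, since observables of different
particles commute and $|f_N(x)-f_N(x')|\le|x-x'|$. The latter difference increases
to $|x-x'|$ with $N$. As a variance is half the mean squared difference of two
independent samples, the truncated variances increase to the full ones. Monotone
convergence gives $2rC\le2r(r-2)+\eta$, a contradiction. \hfill$\Box$

\medskip
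For $r=2$ this is essentially the state of Einstein, Podolsky and Rosen. A single
witness, even a nearly perfect one, permits no bound of this kind.

\section{Remembering in a Quantum World}

It remains to ask whether the branch has a local physical meaning, whether it
matters which branching is chosen, and how branches at different times are
related. In this section all dimensions are finite. Fix one observer, with a
finite ensemble $(p_i,\chi^i)$ for his density matrix $\rho_1$. For an observable $X$
of his, write $m_i=\la\chi^i|X|\chi^i\ra$, and let $\bar V$ be its mean variance in the
branches. Primes will denote a second ensemble. The estimates below hold for any
ensembles. Theorem 1 makes them useful by making $\bar V$ small for all well
recorded facts simultaneously.

\head{Theorem 2.} {\it (a) There is a local measurement (POVM) $\{M_i\}$ with
$\la M_i\ra=p_i$ such that, for every $X$ and every observable $Y$ outside the
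observer,
\be \label{read}
\Big(\sum_i\big\la M_i\,(m_i-Y)^2\big\ra\Big)^{1/2}
\le\|(X-Y)\Psi\|+(1+\sqrt2)\sqrt{\bar V} \quad .
\ee
(b) Any two ensembles for $\rho_1$ have a joint distribution $T_{ih}$, with
marginals $p_i$ and $p'_h$, such that for every $X$
\be \label{unique}
\Big(\sum_{i,h}T_{ih}(m_i-m'_h)^2\Big)^{1/2}
\le\sqrt{\bar V}+\sqrt{\bar V'} \quad .
\ee
(c) Let the second ensemble belong instead to a later wave function $U\Psi$. Let
$R$ be a tensor factor of the universe that contains the observer, and on which
$U^\dagger OU$ acts for all his operators $O$. There is a joint distribution $T_{ih}$
such that, for all his earlier and later observables $X$ and $X'$, and all $Y$
outside $R$,
\be \label{time}
\Big(\sum_{i,h}T_{ih}(m_i-m'_h)^2\Big)^{1/2}
\le d+d'+(1+\sqrt2)\Big(\sqrt{\bar V}+\sqrt{\bar V'}\Big) \quad .
\ee
Here $m'_h$ and $\bar V'$ refer to $X'$, while $d=\|(X-Y)\Psi\|$ and
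$d'=\|(U^\dagger X'U-Y)\Psi\|$.}

\medskip\noindent{\it Proof.} First consider any pure state of a system $R$ and its
complement, with reduced state $\sigma$ on $R$. For Hermitian operators on $R$ put
$(A,B)=\tr(\sigma^{1/2}A\sigma^{1/2}B)$. This is a positive semidefinite symmetric
form, with seminorm $|A|_\sigma$, and it is nonnegative on pairs of positive
operators. For two POVMs on $R$, the numbers $T_{ih}=(M_i,M'_h)$ are therefore a
joint distribution with marginals $p_i=\la M_i\ra$ and $p'_h=\la M'_h\ra$.

Attach arbitrary real labels $m_i$ and $m'_h$ to the outcomes. For $Y$ outside $R$
put $u^2=\sum_i\la M_i(m_i-Y)^2\ra$, and define $u'$ likewise. The basic estimate is
\be \label{couple}
\sum_{i,h}T_{ih}(m_i-m'_h)^2\le(u+u')^2 \quad .
\ee
To prove it, let $W=\sum_im_iM_i$. The Cauchy--Schwarz inequality for the joint
distribution $(M_i,M_h)$ shows that
\be \label{alpha}
\alpha^2:=\sum_ip_im_i^2-|W|_\sigma^2\ge0 \quad .
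\ee
In Schmidt bases of the pure state, with weights $\lambda_s$, let $\tilde Y$ be the
operator on $R$ whose matrix is the transpose of $Y_{st}$. Then
$\la W\,Y\ra=(W,\tilde Y)$, and
$$
|\tilde Y|_\sigma^2=\sum_{s,t}\sqrt{\lambda_s\lambda_t}\,|Y_{st}|^2
\le\sum_{s,t}\lambda_s|Y_{st}|^2\le\la Y^2\ra \quad .
$$
Expanding $u^2$ now gives $u^2\ge\alpha^2+|W-\tilde Y|_\sigma^2$, and similarly for
$u'$. The left side of (\ref{couple}) equals
$\alpha^2+\alpha'^2+|W-W'|_\sigma^2$, which is at most
$$
\alpha^2+\alpha'^2+\big(|W-\tilde Y|_\sigma+|W'-\tilde Y|_\sigma\big)^2
\le(u+u')^2 \quad .
$$

For (b), let $R$ be the observer, and use the square-root measurement \cite{pgm}
$$
M_i=p_i\,\rho_1^{-1/2}|\chi^i\ra\la\chi^i|\rho_1^{-1/2} \quad .
$$
The inverse is taken on the support, and the projector onto the kernel is added
to $M_1$. Purify $\rho_1$ by the Hilbert--Schmidt vector $\Omega=\rho_1^{1/2}$. The
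observer acts on it by left multiplication, and the purifying system by right
multiplication. If $Y$ is right multiplication by $X$, then
$\Omega M_i\Omega=p_i|\chi^i\ra\la\chi^i|$ implies
\be \label{mirror}
u^2=\sum_i\big\|M_i^{1/2}(m_i\Omega-\Omega X)\big\|_2^2=\bar V \quad .
\ee
The same holds for the second ensemble, so (\ref{couple}) gives (\ref{unique}).

For (a), keep $\sigma=\rho_1$ and note that $(W,X)=\sum_ip_im_i^2$. Expanding
$|W-X|_\sigma^2\ge0$ and using (\ref{alpha}) gives $|X|_\sigma^2\ge\sum_ip_im_i^2$. Hence
\be \label{skew}
\|X\Omega-\Omega X\|_2^2=2\big(\tr\rho_1X^2-|X|_\sigma^2\big)\le2\bar V \quad .
\ee
On families of vectors $\xi_i$, the expression
$(\sum_i\|M_i^{1/2}\xi_i\|^2)^{1/2}$ is a seminorm. It equals $\|\xi\|$ if all
$\xi_i=\xi$. By its triangle inequality, (\ref{mirror}) and (\ref{skew}) yield
\be \label{noise}
\Big(\sum_i\big\|M_i^{1/2}(m_i-X)\Psi\big\|^2\Big)^{1/2}
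\le(1+\sqrt2)\sqrt{\bar V} \quad .
\ee
Here $\Psi$ may replace $\Omega$ because the left side depends only on $\rho_1$. Adding
the constant family $(X-Y)\Psi$ proves (\ref{read}).

For (c), apply (\ref{couple}) to $\Psi$ and the two POVMs $M_i$ and $U^\dagger M'_hU$ on
$R$, where $M'_h$ is the square-root measurement of the later ensemble. By
(\ref{noise}) at the two times, $u\le d+(1+\sqrt2)\sqrt{\bar V}$ and
$u'\le d'+(1+\sqrt2)\sqrt{\bar V'}$. \hfill$\Box$

\medskip
According to (a), the branch weights are ordinary quantum probabilities for one
local measurement, which reveals all well recorded facts held by the observer.
According to (b), two branchings that satisfy Theorem 1 can be matched so that
they nearly agree on each such fact.\footnote{\ A unique rule can be obtained by
convention. In finite dimensions, the measures on product rays that satisfy
(\ref{marg}), (\ref{pair}) and (\ref{prod}) form a nonempty compact convex set. The
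continuous functional $\sum_l\|\E(|\chi\ra\la\chi|)^{\otimes l}\|_2^2/l!$ is strictly
convex, since these moments determine the measure. Its unique minimizer depends
only on $\rho$ and the division into subsystems, and is covariant under local
unitaries. It need not be discrete.}

In (c), the numbers $T_{ih}/p_i$ are transition probabilities from the earlier
ensemble to the later one. The observable $Y$ represents a record that cannot act
back on the observer during the interval, such as radiation that has escaped.
Let $X$ and $X'$ be projectors. The remembered value, 0 or 1, differs from $m$ by
$\min(m,1-m)\le\sqrt V$. The probability that it changes is therefore at most
$$
\Big[d+d'+(2+\sqrt2)\Big(\sqrt{\bar V}+\sqrt{\bar V'}\Big)\Big]^2 \quad ,
$$
where $d^2$ and $d'^2$ are disagreement probabilities if $Y$ is a projector. One and
the same stochastic law thus preserves, with high probability, each well
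recorded memory that stays correlated with such a record.

\section{Conclusion}

Zeh's passage from subjective to objective branching can be carried out
rigorously, although not by means of the Schmidt decomposition. Every wave
function admits an ensemble of pure observer states in which facts with three
good records are nearly definite, nearly always agreed upon, and nearly Born
distributed. This requires no model of decoherence, no independence of the
witnesses, and no bound on the size of the observer. The rule must look beyond
the observer's own density matrix (Proposition 1), and the factor $r-2$ cannot be
increased (Proposition 2).

Some assumptions remain. The division into subsystems is given, and the theorem
does not say which facts a particular dynamics will record. The branching
provides a representation (\ref{schmidt}) for each observer, with common labels and
weights, but not one set of global orthogonal components for all observers.
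Finally, the association of these states and weights with conscious experience
is a postulate here, as it was for Zeh. What has been proved is that this
postulate can be made consistently with the observed classical character of
recorded facts.

\section{Addendum}

The closest mathematical predecessor is the work of Jeronimo, Wu and Xu
\cite{jwx}. The strategy of Steps 1 and 2 is theirs: pass by duality to an extremal
eigenvector, choose its closest product state, and use the first and second
variations. Equation (\ref{var}) is the analogue without permutation symmetry of
their Lemma 3.3. For $N$ bosons of dimension $d$, they approximate the two-particle
state by a mixture of products with error $\sqrt{d-1}/(N-1)$ in trace norm, and
$O(N^{-1/2})$ in Hilbert--Schmidt norm. Such errors become small only for large
$N$. The step taken here is to preserve all local density matrices exactly and to
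express the error by the variances {\it within the branches}. These can be
absorbed on the left side of (\ref{main}), and this is why three systems suffice.

Closest product states had earlier been used to generalize the Schmidt
decomposition \cite{chs}. Step 1 is also a dual form of the classical observation
that eigenvalues belong to the numerical range in any normed space \cite{lumer}.
Inequality (\ref{skew}) is a case of the convexity of the Wigner--Yanase skew
information \cite{wy}, while the proof of (\ref{couple}) is modelled on the triangle
inequalities of quantum optimal transport \cite{dpt}.

The closest physical predecessor is Riedel's theorem \cite{riedel}. It allows
records of different facts to occupy overlapping regions, and it yields global
orthogonal branches, but it assumes exact records. Theorem 1 answers his
stability question for a fixed division into subsystems and for the local branch
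states needed by a many-minds interpretation. The question for overlapping
regions and global branches is not settled here. Gu \cite{gu} has recently
obtained a finest decomposition for exact nondisturbing records, with error
bounds for one fixed imperfect readout. The present bounds hold for all readouts
in the same branching.

The generic theorems of quantum Darwinism \cite{bph,qi} do not presuppose records,
and they approximate entire channels. Their errors depend on the dimension of
the observed system (or on an energy constraint \cite{knott}), and they become
small only for many environmental fragments. They give no useful bound for a
large observer with two witnesses, which is the situation covered by (\ref{main})
and (\ref{read}).

The idea that agreement with a third party enforces classical behavior also
occurs in the theory of nonlocal games. Kempe {\it et al.} \cite{kempe} assign
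classical values by measuring all the observables in succession, with an error
that grows polynomially with their number. Later work reduced such losses by
testing additional algebraic relations between the observables \cite{ito}. The
estimate (\ref{born}) requires no such relations, and it does not depend on the
total number of observables.

\end{document}
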